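\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\le\leqslant
\let\ge\geqslant
\renewcommand{\pmod}[1]{\;\allowbreak(\operatorname{mod}#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\numberwithin{equation}{section}

\begin{document}

\title{Dwork-type supercongruences through a $q$-mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $q$-supercongruences of the form
$$
\sum_{k=0}^{n^r-1}A_k(q,t)\equiv\omega_n(q,t)\sum_{k=0}^{n^{r-1}-1}A_k(q^n,t^n)
\quad\text{modulo}\;\prod_{j=1}^r\Phi_{n^j}(q)^e,
$$
with a \emph{free} variable $t$, for every hypergeometric series ${}_mF_{m-1}$ defined over $\mathbb Q$ whose lower parameters equal~$1$.
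The powers of the argument are deformed by a $q$-analogue of the mirror map, which the congruences determine uniquely.
We obtain $e=2$ for the series itself and $e=m$ after inserting a polynomial weight; for $m=3$ this gives Ramanujan-type $q$-supercongruences along all four families behind Ramanujan's series for $1/\pi$.
The proofs need no summation formula and no $p$-adic analysis.
For Dwork's original example, the Legendre family, we also give a deformation in closed form. It is an elliptic hypergeometric series whose $q$-unit root is the multiplier of the modular equation of degree~$n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In his work on $p$-adic cycles, Dwork \cite{Dw69} showed that the truncations of suitable hypergeometric series $f(z)=\sum_{k\ge0}A_kz^k$ satisfy
\begin{equation}
\sum_{k=0}^{p^r-1}A_kz^k\equiv\omega(z)\sum_{k=0}^{p^{r-1}-1}A_kz^{pk}\pmod{p^r\mathbb Z_p[[z]]}
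\quad\text{for}\; r=1,2,\dots,
\label{dwork}
\end{equation}
where $\omega(z)=f(z)/f(z^p)$ is the `unit root'.
Guo and Zudilin \cite{GZ21} call a congruence of this shape a Dwork-type supercongruence if it holds modulo $p^{er}$ with $e\ge2$.
By creative microscoping \cite{GZ19} they proved many of them, for instance
\begin{equation}
\sum_{k=0}^{p^r-1}\frac{(8k+1)\,(4k)!}{2304^k\,k!^4}
\equiv p\biggl(\frac{-3}p\biggr)\sum_{k=0}^{p^{r-1}-1}\frac{(8k+1)\,(4k)!}{2304^k\,k!^4}\pmod{p^{3r}}
\quad\text{for}\; p>3.
\label{gz}
\end{equation}
Each is deduced from a $q$-analogue, in which the base $q$ on the left becomes $q^n$ on the right and the modulus is a product of cyclotomic polynomials $\Phi_d(q)$.

In these results, and in later ones such as \cite{Gu23,WW26}, the argument $z$ is a fixed number and the proof starts from a closed-form evaluation.
The argument is fixed in \cite{Zu20} as well.
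With a free variable, $q$-analogues are known at the level of the Lucas and Dwork congruences \cite{ABDJ,KS25,Sh20}, but we know of none at the level of supercongruences.
Guo and Zudilin close their paper by pointing to $q$-congruences with a non-elementary `$q$-unit root', and to the $q$-deformations of modular forms that should accompany them.

Our aim is to construct Dwork-type $q$-supercongruences with a free variable for the whole of the following class.
Let $m\ge2$, and let $\alpha_1,\dots,\alpha_m\in(0,1)$ be rational numbers such that
\begin{equation}
\prod_{\nu=1}^m\frac{X-e^{2\pi i\alpha_\nu}}{X-1}=\prod_{\ell\ge1}(X^\ell-1)^{c_\ell}
\label{data}
\end{equation}
for some integers $c_\ell$, almost all zero. Then $\sum\ell c_\ell=0$. We put
$$
A_k=\prod_\ell(\ell k)!^{c_\ell}=C^k\frac{(\alpha_1)_k\dotsb(\alpha_m)_k}{k!^m},
\qquad
A_k(q)=\prod_\ell(q;q)_{\ell k}^{c_\ell}\in\mathbb Z[q],
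$$
where $C=\prod\ell^{\ell c_\ell}$, and also $\kappa=\frac12\sum\ell^2c_\ell\in\mathbb Z$ and $\sigma=(-1)^\kappa$.
As usual, $(a)_k=a(a+1)\dotsb(a+k-1)$, $(a;q)_k=(1-a)(1-aq)\dotsb(1-aq^{k-1})$ and $[k]=(1-q^k)/(1-q)$.
The class consists of the four elliptic families when $m=2$, the four families underlying Ramanujan's series for $1/\pi$ when $m=3$, the fourteen families of Calabi--Yau threefolds when $m=4$, and so on.

The plain powers $z^k$ will not do: already \eqref{dwork} fails modulo $p^2$ for $A_k=\binom{2k}k^2$, $p=3$ and $r=1$.
We therefore deform them too. Let
$$
\cR=\mathbb Z[\tfrac12][q,q^{-1}][[t]].
$$
To a series $E=\sum_{i\ge1}E_i(q)t^i=\sum_{i,j}e_{ij}t^iq^j\in t\cR$ we attach
\begin{equation}
Z_k(q,t)=(\sigma t)^kq^{-\kappa\binom k2}\prod_{i,j}(t^iq^{j-k};q)_{2k}^{e_{ij}}\in t^k\cR.
\label{Zk}
\end{equation}
Thus $Z_k(1,t)=z(t)^k$, where $z(t)=\sigma t\prod_i(1-t^i)^{2E_i(1)}$. Set
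$$
F_N(q,t)=\sum_{k=0}^{N-1}A_k(q)Z_k(q,t)
\quad\text{and}\quad F=F_\infty\in1+t\cR.
$$
Congruences modulo polynomials in $q$ are understood in the ring~$\cR$.

\begin{theorem}
\label{main-1}
There is exactly one series $E\in t\cR$ such that, for all $n>1$ and $M\ge1$, modulo $\prod_{d\mid M}\Phi_{nd}(q)^2$,
\begin{equation}
F_{nM}(q,t)\equiv\frac{F(q,t)}{F(q^n,t^n)}\,F_M(q^n,t^n).
\label{q1}
\end{equation}
For this $E$, the series $z=z(t)$ is the mirror map. That is, $\sigma t=z\exp(g(z)/f(z))$, where $f(z)\log z+g(z)$, with $g(0)=0$, solves the hypergeometric equation of~$f$.
\end{theorem}

We call \eqref{Zk}, with this $E$, the \emph{$q$-mirror map}. It is computed by a simple recursion.
For example, for the quintic, $A_k=(5k)!/k!^5$, it begins with
$$
E_1(q)=\frac54\,[2][3][4][5]\sum_{u=2}^5\frac{1+q^u}{[u]},
$$
in agreement with $z(t)=t-770t^2+\dotsb$.
A polynomial weight, like $8k+1$ in \eqref{gz}, raises the exponent from $2$ to~$m$.

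\begin{theorem}
\label{main-2}
Let $m\ge3$, and let $Z_k$ be given by the $q$-mirror map.
There are series $\beta_0,\dots,\beta_{m-3},\beta_{m-1}\in\cR$ and $G\in1+t\cR$ such that the sums
$$
S_N(q,t)=\sum_{k=0}^{N-1}\biggl(\sum_{s=0}^{m-3}\beta_s[k]^s+[k]^{m-2}+(q-1)\beta_{m-1}[k]^{m-1}\biggr)A_k(q)Z_k(q,t)
$$
satisfy, for all $n>1$ and $M\ge1$, modulo $\prod_{d\mid M}\Phi_{nd}(q)^m$,
\begin{equation}
S_{nM}(q,t)\equiv[n]^{m-2}\frac{G(q,t)}{G(q^n,t^n)}\,S_M(q^n,t^n).
\label{q2}
\end{equation}
If $m=3$, then $\beta_0(1,t)=-zf'(z)/f(z)$ and $G(1,t)=(1-Cz)^{-1/2}$, where $z=z(t)$.
\end{theorem}

Take for $n$ an odd prime $p$, and let $M=p^{r-1}$. The two moduli become $[p^r]^2$ and $[p^r]^m$.
The substitution $t\mapsto t^p$ sends $z$ to $\hat z=z(t^p)\equiv z^p\pmod p$, known as the excellent Frobenius lift.
At $q=1$, Theorem~\ref{main-1} gives
\begin{equation}
\sum_{k=0}^{p^r-1}A_kz^k\equiv\frac{f(z)}{f(\hat z)}\sum_{k=0}^{p^{r-1}-1}A_k\hat z^k\pmod{p^{2r}\mathbb Z_p[[z]]},
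\label{c1}
\end{equation}
and Theorem~\ref{main-2} gives a congruence modulo $p^{mr}\mathbb Z_p[[z]]$.
For $m=3$, with $\beta(z)=-zf'(z)/f(z)$, the latter reads
\begin{equation}
\sum_{k=0}^{p^r-1}(k+\beta(z))A_kz^k
\equiv p\sqrt{\frac{1-C\hat z}{1-Cz}}\sum_{k=0}^{p^{r-1}-1}(k+\beta(\hat z))A_k\hat z^k\pmod{p^{3r}\mathbb Z_p[[z]]}.
\label{c2}
\end{equation}
This is the free-variable counterpart of \eqref{gz}: the function $\beta$ is quasimodular, and the linear factors in Ramanujan's series come from the values of its modular completion at CM points.

Parts of the case $q=1$ are known.
The integrality of $z(t)$, which Theorem~\ref{main-1} recovers at odd primes, is a theorem of Krattenthaler and Rivoal \cite{KR10}, who extended work of Lian and Yau and of Zudilin.
Congruences like \eqref{c1} were conjectured by Beukers and Vlasenko \cite[Conjecture~7.5]{BV23}.
Beukers \cite{Be24} proved them for $r=1$ in modular cases.
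For $A_k=\binom{2k}k^3$ and $A_k=(4k)!/k!^4$ he even obtained the modulus $p^3$, and \eqref{c2} with $r=1$ is the derivative of that congruence.
Very recently, Pineda Montoya \cite{Pi26} proved \eqref{c1} for all $r$ by $p$-adic methods, also in several variables, when $A_k$ is a product of multinomial coefficients $(\ell k)!/k!^\ell$.
That class omits, for example, the family $(6k)!/((3k)!\,k!^3)$ of the Chudnovskys' series.

The shape of \eqref{Zk} is borrowed from Givental's transformations in permutation-equivariant quantum K-theory \cite{Gi15}.
Jockers and Mayr \cite{JM20} used them to define a K-theoretic mirror map and to give a physical explanation for the integrality of $z(t)$.
What is new here is that a deformation of this kind governs the \emph{truncated} sums, to higher order and at all roots of unity at once.

Our method keeps the extra parameter of creative microscoping but uses it differently.
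We replace $q^k$ by $q^kx$ in the summand and choose $E$ so that the nonterminating sum is stationary at $x=1$.
Near a primitive $n$-th root of unity, this sum looks like the classical Frobenius solution of the hypergeometric equation at the point $z(t^n)$.
Hence the conditions at all roots of unity follow from the one at $q=1$.

The paper is arranged as follows.
Theorems~\ref{main-1} and~\ref{main-2} are proved in Section~\ref{sec2}.
In Section~\ref{sec3} we give a second deformation for the Legendre family, this time in closed form.
Section~\ref{sec4} lists what remains open.

\section{Proof of the main theorems}
\label{sec2}

\subsection{Expansion at a root of unity}
\label{sec2.1}

In this subsection $E\in t\cR$ is arbitrary, and we write $z(t)=\sigma t\,w(t)$.
Put
$$
a_j(\eps)=C^j\frac{(\alpha_1+\eps)_j\dotsb(\alpha_m+\eps)_j}{(1+\eps)_j^m},
$$
so that $A_j=a_j(0)$ and $g(z)=\sum_ja_j'(0)z^j$.
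Comparing the multiplicities of the roots in \eqref{data} gives
\begin{equation}
\prod_\ell\prod_{1\le v\le\ell\xi}\Bigl(X+\frac v\ell\Bigr)^{c_\ell}=\prod_{\alpha_\nu\le\xi}(X+\alpha_\nu)
\quad\text{for $0\le\xi<1$},
\qquad
\prod_\ell(1+\ell X)_\ell^{c_\ell}=a_1(X).
\label{mult}
\end{equation}
In particular, the $1$-periodic function $\sum c_\ell\lfloor\ell\xi\rfloor$ is nonnegative.
Its value at $k/d$ is the exponent of $\Phi_d(q)$ in $A_k(q)$, which is why $A_k(q)$ is a polynomial.

We introduce the parameter $x$ through
\begin{align}
b_k(x)&=\sigma^kq^{-\kappa\binom k2}x^{-\kappa k}\prod_\ell(qx^\ell;q)_{\ell k}^{c_\ell},
\notag\\
\Pi(x)&=\prod_{i,j}\biggl(\frac{(t^iq^j/x;q)_\infty}{(t^iq^jx;q)_\infty}\biggr)^{e_{ij}}
=\exp\biggl(-\sum_{r\ge1}\frac{E(q^r,t^r)}r\cdot\frac{x^r-x^{-r}}{q^r-1}\biggr),
\label{Pi}
\end{align}
and $B_k(x)=b_k(x)\,t^k\,\Pi(q^kx)$. Then
$$
b_{k+l}(x)=b_k(x)b_l(q^kx)
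\quad\text{and}\quad
B_k(1)=A_k(q)Z_k(q,t).
$$
Let $\cO$ be the ring obtained from $\mathbb Z[\frac12][q,q^{-1}]$ by inverting all $\Phi_d(q)$, $d\ge1$.
These polynomials are monic, so an element of $\cO$ with no pole at any root of unity lies in $\mathbb Z[\frac12][q,q^{-1}]$.
By Euler's expansion of $(a;q)_\infty$ we have $\Pi(x)\in\cO[x,x^{-1}][[t]]$.
Hence, for a polynomial $P\in\cR[x]$, we may expand
$$
Y_P(x)=x^{\kappa/2}\sum_{k\ge0}P(q^kx)B_k(x)=\sum_{s\ge0}Y_P^{(s)}(x-1)^s
\quad\text{with}\; Y_P^{(s)}\in\cO[[t]].
$$
Note that $Y_P$ is $\cR$-linear in $P$, and $Y_P\equiv x^{\kappa/2}P(x)\pmod t$.

Let $\cH=\mathbb C[[h,hX,t]]$. This is the ring of those series in $\mathbb C[X][[h,t]]$ in which the coefficient of $h^s$ has degree at most $s$ in $X$, for every~$s$.

\begin{lemma}
\label{lem:local}
Let $\zeta$ be a primitive $n$-th root of unity, $n\ge1$, and substitute $q=\zeta e^{h/n}$, $x=e^{h\eps}$.
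There are series $U(X),V(X)\in1+h^2\mathbb C[X][[h,t]]$ with $U(0)=1$, and for every $P\in\cR[x]$ a series $R_P(X)\in\cH$, such that
\begin{equation}
x^{\kappa/2}\sum_{k=nj}^{nj+n-1}P(q^kx)B_k(x)
=\frac{V(j+\eps)R_P(j+\eps)}{U(\eps)}\,a_j(\eps)z(t^n)^jw(t^n)^\eps
\label{block}
\end{equation}
for all $j\ge0$. The series $R_1$, corresponding to $P=1$, is a unit of $\cH$.
If $n=1$, then $R_P=P(e^{hX})R_1$ and $R_1\equiv1\pmod h$.
\end{lemma}

\begin{proof}
Put $y=e^{hX}$, so that $y=q^{nj}x$ when $X=j+\eps$. For $0\le i<n$ we then have
\begin{equation}
B_{nj+i}(x)=b_{nj}(x)t^{nj}\cdot\Pi(y)\cdot b_i(y)t^i\,\frac{\Pi(q^iy)}{\Pi(y)}.
\label{split}
\end{equation}
We treat the factors from right to left.
The coefficients of $\Pi(q^iy)/\Pi(y)$ are Laurent polynomials in $q$ and $y$, so this quotient lies in $\cH$.

The product $b_i(y)$ is made of factors $1-q^uy^\ell=1-\zeta^ue^\xi$, where $\xi=h(u/n+\ell X)$.
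Such a factor is a unit of $\cH$ if $n\nmid u$, and $\xi$ times a unit if $n\mid u$.
By \eqref{mult}, $b_i(y)$ is a unit times $\prod_{\alpha_\nu\le i/n}h(X+\alpha_\nu)$. Therefore $b_i(y)\in\cH$.

Next consider the exponent in \eqref{Pi}, with $y$ in place of $x$.
Its terms with $n\nmid r$ lie in $t\cH$. The term with $r=nv$ equals
$$
-\frac{E(e^{vh},t^{nv})}{nv}\cdot\frac{2\sinh(nvhX)}{e^{vh}-1}
=-\frac{2X}v\,E(e^{vh},t^{nv})\frac{vh}{e^{vh}-1}+O(h^2).
$$
The main part on the right differs from $-2XE(1,t^{nv})/v$ by an element of $thX\,\mathbb C[[h,t]]$, and $-2\sum_vE(1,t^{nv})/v=\log w(t^n)$. Hence
$$
\Pi(y)=w(t^n)^XH(X)V_0(X),
\quad\text{where}\; H\in1+t\cH,\quad V_0\in1+h^2\mathbb C[X][[h,t]],
$$
and $H\equiv1\pmod h$ if $n=1$.

It remains to handle $b_{nj}(x)$. The computation is the one behind Clark's $q$-binomial congruence \cite{Cl95}. We have
$$
e^{-\xi/2}(1-\zeta^ue^\xi)=
\begin{cases}
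-\xi\,(1+O(\xi^2))&\text{if $n\mid u$},\\[3pt]
(1-\zeta^u)(1-\delta_u\xi+O(\xi^2))&\text{if $n\nmid u$},
\end{cases}
\qquad
\delta_u=\frac{1+\zeta^u}{2(1-\zeta^u)}.
$$
Multiply over $u=1,\dots,\ell n$. Since $\delta_{-u}=-\delta_u$, the sum of $\delta_u$ over a period vanishes, so the terms $\delta_u\xi$ add up to $\ell h\sum_{u=1}^{n-1}u\delta_u/n$. This gives
$$
(qy^\ell;q)_{\ell n}=e^{\ell^2nh(2X+1)/4}\,\chi(h)^\ell\,(1+\ell X)_\ell\,(1+O(h^2)),
$$
where $\chi(h)\ne0$ depends on neither $\ell$ nor $X$.
Now use $\sum\ell c_\ell=0$, $\sum\ell^2c_\ell=2\kappa$, $\zeta^{\binom n2}=(-1)^{n-1}$ and \eqref{mult} to get
$$
b_n(y)=\sigma a_1(X)e^{\kappa h/2}U_0(X),
\quad\text{where}\; U_0\in1+h^2\mathbb C[X][[h]].
$$
Summing the polynomial coefficients of $\log U_0$, we find $U\in1+h^2\mathbb C[X][[h]]$ with $U(0)=1$ and $U(X+1)=U_0(X)U(X)$. Then
$$
b_{nj}(x)=\prod_{v=0}^{j-1}b_n(e^{h(v+\eps)})=\sigma^ja_j(\eps)e^{\kappa hj/2}\frac{U(j+\eps)}{U(\eps)}.
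$$
In view of \eqref{split}, the lemma holds with $V=UV_0$ and
\[
R_P=y^{\kappa/2}H(X)\sum_{i=0}^{n-1}P(q^iy)b_i(y)t^i\,\frac{\Pi(q^iy)}{\Pi(y)}.
\qedhere
\]
\end{proof}

For $Q\in\mathbb C[X][[h,t]]$ define
$$
\langle Q\rangle_n=w(t^n)^\eps\sum_{j\ge0}Q(j+\eps)a_j(\eps)z(t^n)^j\in\mathbb C[[\eps,h,t]].
$$
This map is $\mathbb C[[h,t]]$-linear, and $\langle Q\rangle_n\equiv Q(\eps)\pmod t$. Consequently, for each $s\ge0$,
\begin{equation}
Q\mapsto\langle Q\rangle_n\bmod\eps^{s+1}
\quad\text{is bijective on polynomials of degree}\le s
\label{bij}
\end{equation}
over $\mathbb C[[t]]$ or over $\mathbb C[[h,t]]$.
Summing \eqref{block} over all $j$, and over $j<M$ at $\eps=0$, we obtain
\begin{align}
U(\eps)\,Y_P(e^{h\eps})&=\langle VR_P\rangle_n,
\label{full}\\
\sum_{k=0}^{nM-1}P(q^k)A_k(q)Z_k(q,t)&=\sum_{j=0}^{M-1}V(j)R_P(j)A_jz(t^n)^j.
\label{trunc}
\end{align}
The second formula also holds for $M=\infty$.
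We shall read off $R_P$ from \eqref{full}, insert it in \eqref{trunc}, and conclude by the following observation.

\begin{lemma}
\label{lem:glue}
Let $e\ge1$, and let $T_N\in\cR$ and $\tau_N\in\mathbb C[[h,t]]$ for $N\ge1$. Suppose that
$$
T_{nM}(\zeta e^{h/n},t)\equiv\tau_M(h,t^n)\pmod{h^e}
$$
for all $n,M\ge1$ and all primitive $n$-th roots of unity $\zeta$. Then $T_{nM}(q,t)\equiv T_M(q^n,t^n)$ modulo $\prod_{d\mid M}\Phi_{nd}(q)^e$.
The same is true if $n$ and $M$ are restricted to odd integers throughout.
\end{lemma}

\begin{proof}
Let $d\mid M$, let $\zeta$ have order $nd$, and put $q=\zeta e^{h/(nd)}$.
Then $q^n=\zeta^ne^{h/d}$, where $\zeta^n$ has order $d$.
So $T_{nM}(q,t)$ and $T_M(q^n,t^n)$ are both congruent to $\tau_{M/d}(h,t^{nd})$ modulo~$h^e$.
\end{proof}

\subsection{Proof of Theorem \ref{main-1}}
\label{sec2.2}

Consider the derivative of the nonterminating sum at $x=1$,
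$$
D=\sum_{k\ge0}B_k'(1)=Y_1^{(1)}-\frac\kappa2F\in t\cO[[t]].
$$
Let $\mu_0(t)$ and $\mu_1(t)$ be the coefficients of $\eps$ in $\langle1\rangle_1$ and $\langle X\rangle_1$. Thus
$$
\mu_0=f(z)\log w+g(z)
\quad\text{and}\quad
\mu_1\in1+t\mathbb C[[t]].
$$
In the setting of Lemma~\ref{lem:local}, write
$$
R_1\equiv\rho\,(1+\gamma hX)\pmod{h^2},
$$
with a unit $\rho\in\mathbb C[[h,t]]$ and $\gamma\in\mathbb C[[t]]$, both depending on $\zeta$.
The constant term in $\eps$ of \eqref{full} gives $F\equiv\rho f(z(t^n))\pmod h$, and then the coefficient of $\eps$ gives
\begin{equation}
hD\equiv\rho\Bigl(\mu_0(t^n)+h\gamma\,\mu_1(t^n)-\frac{\kappa h}2f(z(t^n))\Bigr)\pmod{h^2}.
\label{key}
\end{equation}

\begin{lemma}
\label{lem:mirror}
There is a series $E\in t\cR$ for which $D=0$.
\end{lemma}

\begin{proof}
We have $B_0'(1)=-2\sum_rE(q^r,t^r)/(q^r-1)$, and $t^k$ divides $B_k$.
So the coefficient of $t^i$ in $D$ has the form
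$$
D_i-\frac{2E_i}{q-1},
$$
where $D_i$ depends only on $E_1,\dots,E_{i-1}$. We must take $E_i=\frac12(q-1)D_i$, and the point is to show that this is a Laurent polynomial.

Suppose that $E_1,\dots,E_{i-1}\in\mathbb Z[\frac12][q,q^{-1}]$ have been found, and apply \eqref{key} to $E=\sum_{v<i}E_vt^v$.
For this choice $D=D_it^i+O(t^{i+1})$, with $D_i\in\cO$.
For $n=1$, the congruence \eqref{key} shows that $D_i$ has at most a simple pole at $q=1$, and that $\mu_0(t)=O(t^i)$.
For $n\ge2$ it follows that $\mu_0(t^n)=O(t^{i+1})$, so \eqref{key} shows that $D_i$ has no pole at $\zeta$.
Hence $E_i\in\mathbb Z[\frac12][q,q^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main-1}}]
Take $E$ from Lemma~\ref{lem:mirror}.
Modulo $h$, the congruence \eqref{key} says that $\mu_0=0$, that is, $\sigma t=z\exp(g(z)/f(z))$.
Modulo $h^2$, it now says that $\gamma=\gamma_0(t^n)$, where
$$
\gamma_0(t)=\frac{\kappa f(z(t))}{2\mu_1(t)}
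$$
does not depend on $\zeta$. By \eqref{trunc},
$$
F_{nM}(\zeta e^{h/n},t)\equiv\rho\sum_{j=0}^{M-1}\bigl(1+\gamma_0(t^n)hj\bigr)A_jz(t^n)^j\pmod{h^2}.
$$
Dividing by the same congruence for $M=\infty$ removes $\rho$.
Thus Lemma~\ref{lem:glue} applies to $T_N=F_N/F$ with $e=2$, and \eqref{q1} follows.

For uniqueness, let $E$ be any series for which \eqref{q1} holds. The cases $M=1$ and $M=2$ imply that
$$
\sum_{k=n}^{2n-1}A_k(q)Z_k(q,t)\equiv F_n(q,t)A_1(q^n)Z_1(q^n,t^n)\pmod{\Phi_n(q)^2}.
$$
Compare the coefficients of $t^{n+i}$, where $1\le i<n$.
They involve only $E_1,\dots,E_i$, and $E_i$ occurs just once, in the term $k=n$, where it contributes
$$
-b_n(1)\,\frac{q^n-q^{-n}}{q-1}\,E_i(q).
$$
The factor in front of $E_i$ is divisible by $\Phi_n(q)$ exactly once.
So $E_1,\dots,E_{i-1}$ determine $E_i$ modulo $\Phi_n(q)$ for every $n>i$, and hence determine the Laurent polynomial~$E_i$.
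\end{proof}

\subsection{Proof of Theorem \ref{main-2}}
\label{sec2.3}

From now on $E$ is as in Theorem~\ref{main-1}, so that $\langle1\rangle_1=f(z)+O(\eps^2)$.
We first need a consequence of the classical duality for hypergeometric series (compare \cite{BJ15}).

\begin{lemma}
\label{lem:dual}
Let $Q\in\mathbb C[[t]][X]$ have degree at most $m-2$. If $\langle Q\rangle_n=O(\eps^{m-2})$, then the coefficient of $\eps^{m-1}$ in $\langle Q\rangle_n$ vanishes.
\end{lemma}

\begin{proof}
For polynomials $Q_1,Q_2$ over $\mathbb C[[t]]$ and $N\ge0$, consider the rational function
$$
C^NQ_1(N-X)Q_2(X)\frac{\prod_\nu(X+\alpha_\nu-N)_N}{(X-N)_{N+1}^m}.
$$
Its poles are among $j=0,\dots,N$. The numbers $1-\alpha_\nu$ are a permutation of the $\alpha_\nu$, so at $X=j+\eps$ it equals
$$
\eps^{-m}\,Q_1(N-j-\eps)a_{N-j}(-\eps)\,Q_2(j+\eps)a_j(\eps).
$$
Evaluate the sum of the residues at infinity, multiply by $z(t^n)^N$, and sum over $N$.
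Writing $[\eps^s]$ for the coefficient of $\eps^s$, we get
\begin{equation}
[\eps^{m-1}]\,\langle Q_1\rangle_n(-\eps)\,\langle Q_2\rangle_n(\eps)=\frac{c}{1-Cz(t^n)}
\label{pair}
\end{equation}
whenever $\deg Q_1+\deg Q_2\le m-1$, where $c$ is the coefficient of $X^{m-1}$ in $Q_1(-X)Q_2(X)$.
Take $Q_1=1$ and $Q_2=Q$. Then $c=0$, while the left-hand side is $f(z(t^n))\,[\eps^{m-1}]\langle Q\rangle_n$.
\end{proof}

\begin{lemma}
\label{lem:poles}
Let $P\in\cR[x]$ and $s\ge0$ be such that $Y_P=O((x-1)^s)$.
Then $h^s$ divides $R_P$ at every root of unity, and $Y_P^{(s)}\in\cR$.
If $s=m-2$, then also $Y_P^{(m-1)}\in\cR$.
\end{lemma}

\begin{proof}
Let $v$ be the largest integer $\le s$ such that $h^v$ divides $R_P$, and let $Q$ be the coefficient of $h^v$ in $R_P$.
Then $\deg Q\le v$, and $\langle Q\rangle_n=O(\eps^s)$ by \eqref{full}.
If $v<s$, then \eqref{bij} forces $Q=0$, contrary to the choice of $v$. Hence $v=s$.

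The coefficient of $\eps^s$ on the left of \eqref{full} is $h^sY_P^{(s)}$, and the right-hand side is $O(h^s)$.
So $Y_P^{(s)}$ has no pole at any root of unity, which means that $Y_P^{(s)}\in\cR$.

Let $s=m-2$. The coefficient of $\eps^{m-1}$ on the left of \eqref{full} is $h^{m-1}Y_P^{(m-1)}+O(h^{m-1})$.
On the right it is $h^{m-2}[\eps^{m-1}]\langle Q\rangle_n+O(h^{m-1})$, which is $O(h^{m-1})$ by Lemma~\ref{lem:dual}.
Therefore $Y_P^{(m-1)}\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main-2}}]
We first construct polynomials $P_s\in\cR[x]$ of degree $s$ such that
$$
P_s\equiv(x-1)^s\pmod t,
\qquad
Y_{P_s}=G_s(x-1)^s+O((x-1)^{s+1}),
\qquad G_s\in1+t\cR.
$$
Given $P_0,\dots,P_{s-1}$, start with $P=(x-1)^s$ and, for $v=0,\dots,s-1$ in turn, replace $P$ by $P-(Y_P^{(v)}/G_v)P_v$.
Each multiplier lies in $\cR$ by Lemma~\ref{lem:poles}, and it is divisible by $t$ because $Y_P\equiv x^{\kappa/2}(x-1)^s\pmod t$.
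The result is $P_s$, and $G_s\in1+t\cR$ for the same two reasons.

By the last assertion of Lemma~\ref{lem:poles}, the polynomial
$$
P_{m-2}-\frac{Y_{P_{m-2}}^{(m-1)}}{G_{m-1}}\,P_{m-1}
$$
lies in $\cR[x]$. Its coefficient of $(x-1)^{m-2}$ lies in $1+t\cR$. Dividing by this coefficient, we arrive at
$P=\sum_{s=0}^{m-1}p_s(x-1)^s\in\cR[x]$ with $p_{m-2}=1$ and
$$
Y_P=G\,(x-1)^{m-2}+O((x-1)^m),
\qquad G\in1+t\cR.
$$

Expand at a primitive $n$-th root of unity. Since $h^{m-2}$ divides $R_P$ and $U\equiv V\equiv1\pmod{h^2}$, we have $VR_P\equiv R_P\pmod{h^m}$, and \eqref{full} becomes
\begin{equation}
\langle R_P\rangle_n\equiv G\,(e^{h\eps}-1)^{m-2}\pmod{h^m,\eps^m}.
\label{RP}
\end{equation}
By \eqref{bij} there is a unique polynomial $Q(X;h,t)$ of degree less than $m$ in $X$ with $\langle Q\rangle_1\equiv(e^{h\eps}-1)^{m-2}\pmod{\eps^m}$.
The polynomial $Q(X;h,t^n)$ has the same property for $\langle\,\cdot\,\rangle_n$.
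As $R_P\in\cH$ has degree less than $m$ modulo $h^m$, we conclude from \eqref{RP} and \eqref{bij} that $R_P\equiv G\cdot Q(X;h,t^n)\pmod{h^m}$. By \eqref{trunc}, the series
$$
T_N=\frac1G\sum_{k=0}^{N-1}P(q^k)A_k(q)Z_k(q,t)
$$
therefore satisfy
$$
T_{nM}(\zeta e^{h/n},t)\equiv\sum_{j=0}^{M-1}Q(j;h,t^n)A_jz(t^n)^j\pmod{h^m},
$$
and Lemma~\ref{lem:glue} applies with $e=m$.

It remains to identify the weight. For $n=1$, the series
$$
R_P/R_1=\sum_sp_s(e^h,t)(e^{hX}-1)^s
$$
is divisible by $h^{m-2}$.
The terms of lowest order in $h$ of the summands involve different powers of $X$ and cannot cancel.
Hence $p_s=(q-1)^{m-2-s}\beta_s$ with $\beta_s\in\cR$ for $s\le m-3$.
With $\beta_{m-1}=p_{m-1}$ we get $T_N=(q-1)^{m-2}S_N/G$, and \eqref{q2} follows because $q-1$ is coprime to the modulus.

Finally, let $m=3$. The coefficient of $h$ in \eqref{RP} for $n=1$ gives
$$
\langle X+\beta_0(1,t)\rangle_1=G(1,t)\,\eps+O(\eps^3).
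$$
The constant term shows that $\beta_0(1,t)=-zf'(z)/f(z)$, and \eqref{pair} with $Q_1=Q_2=X+\beta_0(1,t)$ shows that $G(1,t)^2=1/(1-Cz)$.
\end{proof}

\section{An elliptic Dwork-type $q$-supercongruence}
\label{sec3}

For $A_k=\binom{2k}k^2$ there is another deformation, not of the exact shape \eqref{Zk}, in which everything is explicit.
For $0<|t|<1$, let $\theta(t)=\sum_{j\in\mathbb Z}t^{j^2}$ and $K=\frac\pi2\theta(t)^2$.
Let $\sn,\cn,\dn$ be Jacobi's elliptic functions with nome $t$, and let $\lambda(t)=16t-128t^2+\dotsb$ be the square of their modulus.
Recall that $f(\lambda(t)/16)=\theta(t)^2$. With $q=e^{\pi iu/K}$, define
$$
L_N(q,t)=\sum_{k=0}^{N-1}\frac2{1+\dn(2k+1)u}\prod_{j=1}^k\frac{1-\dn(2j-1)u}{1+\dn(2j-1)u}\cdot\frac{1+\cn2ju}{1-\cn2ju}.
$$
Letting $u\to0$ gives $L_N(1,t)=\sum_{k<N}\binom{2k}k^2(\lambda/16)^k$.

\begin{theorem}
\label{main-3}
The sums $L_N$ belong to $\mathbb Z[q,q^{-1}][[t]]$. If $n>1$ and $M\ge1$ are odd, then, modulo $\prod_{d\mid M}\Phi_{nd}(q)^2$,
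\begin{equation}
L_{nM}(q,t)\equiv\frac{\theta(t)^2}{\theta(t^n)^2}\,L_M(q^n,t^n).
\label{q3}
\end{equation}
\end{theorem}

In particular, the finite sum $L_n(\zeta,t)$ at a primitive $n$-th root of unity is exactly the multiplier of the modular equation of degree~$n$.

For $x=e^{\pi iv/K}$ we have the product expansions
\begin{align*}
\varphi(x)&=\frac{1-\dn v}{1+\dn v}=-\frac tx\,\frac{(x;t^4)_\infty^2(t^4/x;t^4)_\infty^2}{(t^2x;t^4)_\infty^2(t^2/x;t^4)_\infty^2},
\\
\psi(x)&=\frac{1+\cn2v}{1-\cn2v}=-\frac{(-x;-t)_\infty^2(t/x;-t)_\infty^2}{(x;-t)_\infty^2(-t/x;-t)_\infty^2}.
\end{align*}
Indeed, in each line the two expressions are elliptic functions with the same divisor, and they agree at $x=t$ and $x=i$, respectively.
The $k$-th term of $L_N$ is $(1+\varphi(q^{2k+1}))\Psi_k$, where
\begin{equation}
\Psi_k=\prod_{j=1}^k\varphi(q^{2j-1})\psi(q^j)\in t^kq^{-k^2}\frac{(q;q)_{2k}^2}{(q;q)_k^4}\bigl(1+t\mathbb Z[q,q^{-1}][[t]]\bigr).
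\label{Psi}
\end{equation}
This proves the first assertion of the theorem. The nonterminating sum can be read off from a result of Zhedanov.

\begin{lemma}
\label{lem:sum}
In $\mathbb Z[q,q^{-1}][[t]]$ we have $L_\infty(q,t)=\theta(t)^2$.
\end{lemma}

\begin{proof}
Let $0<t<1$, and let $u/K$ be real and irrational.
By \cite[Section~4, Theorem~2]{Zh09}, the probability measure on the unit circle with masses $\pi/(K(t^s+t^{-s}))$ at the points $q^s$, $s\in\mathbb Z$, has the reflection (Verblunsky) coefficients
$$
v_{2j}=\dn(2j+1)u,\qquad v_{2j+1}=-\cn(2j+2)u
\qquad(j\ge0).
$$
These are real, so by Szeg\H o's recurrence the square of the $N$-th orthonormal polynomial at the point $1$ is $\prod_{j<N}(1-v_j)/(1+v_j)$.
The sum of these squares over $N\ge0$ is the reciprocal of the mass at $1$ (see \cite[Section~2.2]{Si05}), that is, $2K/\pi$.
Grouping the terms $N=2k$ and $N=2k+1$ gives $L_\infty=\theta(t)^2$.

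For $|q|=1$ and complex $|t|\le\frac12$, the product expansions bound the $k$-th term by $c^{k+1}|t|^k$, with an absolute constant~$c$.
We may therefore compare Taylor coefficients in $t$. They are Laurent polynomials that agree for infinitely many~$q$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main-3}}]
Let $\zeta$ have odd order $n\ge1$, and put $q=\zeta e^{h/n}$ and $\lambda_n=\lambda(t^n)$. We claim that
\begin{equation}
\frac{\Psi_{nj+n}}{\Psi_{nj}}=\prod_{v=nj+1}^{nj+n}\varphi(q^{2v-1})\psi(q^v)
=\lambda_n\biggl(\frac{2j+1}{2j+2}\biggr)^2\bigl(1+ch+O(h^2)\bigr),
\label{ratio}
\end{equation}
where $c$ does not depend on $j$.
In this product both $\zeta^{2v-1}$ and $\zeta^v$ run over all $n$-th roots of unity $\xi$.
The functions $\varphi$ and $\psi$ are invariant under $x\mapsto1/x$, and $(\varphi\psi)(1)=\lambda/4$.
So the two factors with $\xi=1$ contribute
$$
\varphi(e^{(2j+1)h})\psi(e^{(j+1)h})=\lambda\biggl(\frac{2j+1}{2j+2}\biggr)^2(1+O(h^2)).
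$$
By the product expansions, $\prod_\xi(\varphi\psi)(\xi x)$ is $\varphi\psi$ with $(x,t)$ replaced by $(x^n,t^n)$.
Hence the remaining factors have product $\lambda_n/\lambda$ at $h=0$.
The logarithmic derivative of their product at $h=0$ does not depend on $j$, because $x\varphi'/\varphi$ and $x\psi'/\psi$ change sign under $x\mapsto1/x$ and so sum to zero over $\xi\ne1$.
This proves \eqref{ratio}.

For $0\le i<n$, every factor of $(1+\varphi(q^{2nj+2i+1}))\Psi_{nj+i}/\Psi_{nj}$ is regular at $h=0$ and is a power series in $h$ and $hj$.
Together with \eqref{ratio}, this gives $r_0,r_1,r_2\in\mathbb C[[t]]$ such that
\begin{equation}
L_{nj+n}-L_{nj}\equiv\bigl(r_0+h(r_1+r_2j)\bigr)A_jz_n^j\pmod{h^2}
\label{eblock}
\end{equation}
for all $j\ge0$, where $z_n=\lambda_n/16$. Summing over $j$ and using Lemma~\ref{lem:sum}, we obtain
$$
r_0=\frac{\theta(t)^2}{\theta(t^n)^2}
\quad\text{and}\quad
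r_1f(z_n)+r_2z_nf'(z_n)=0.
$$

Each $L_N$ is a rational function of $\lambda,\sn u,\cn u,\dn u$.
So its Taylor coefficients in $u$ at the torsion point where $q=\zeta$ are algebraic over $\mathbb C(\lambda)$, as is $z_n$.
Since $du/dh=K/(\pi in)$, the cases $j=0,1$ of \eqref{eblock} show that $r_1/K$ and $r_2/K$ are algebraic over $\mathbb C(\lambda)$, and hence over $\mathbb C(z_n)$.
If $r_2\ne0$, then $f'/f$ is an algebraic function.
This is impossible, because $f'(z)/f(z)$ is asymptotic to $-16/((1-16z)\log(1-16z))$ as $z\to\frac1{16}$.
Therefore $r_1=r_2=0$, and
$$
\frac{L_{nM}(\zeta e^{h/n},t)}{\theta(t)^2}\equiv\frac{L_M(1,t^n)}{\theta(t^n)^2}\pmod{h^2}.
$$
Lemma~\ref{lem:glue} with $T_N=L_N/\theta^2$ completes the proof.
\end{proof}

The Taylor coefficients of $L_N$ at a root of unity are holomorphic for $|t|<1$.
Thus \eqref{q3}, read as a statement about double zeros in $q$, holds for each fixed $t$.
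Suppose that $t=e^{\pi i\tau}$ and $\lambda(t^n)=\lambda(t)$, so that $n\tau$ and $\tau$ are $\Gamma(2)$-equivalent.
Then $\varpi=\theta(t)^2/\theta(t^n)^2$ is a complex multiplication of norm $n$, and \eqref{q3} compares $L_{nM}$ at $u$ with $\varpi L_M$ at $\bar\varpi u$, on one and the same elliptic curve.
In this way we get Dwork-type $q$-supercongruences at infinitely many singular moduli, with an imaginary quadratic integer as the $q$-unit root.

\section{Open problems and final remarks}
\label{sec4}

\subsection{Open problems}

Theorems~\ref{main-1} and~\ref{main-2} concern formal power series in $t$.
We cannot at present specialize them to a numerical argument, so they do not imply the $q$-congruences of \cite{GZ21}, nor do they identify the $q$-unit root of the weight~$4$ example discussed at the end of that paper.
Theorem~\ref{main-3} shows that a specialization is possible for the Legendre family.
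Is there a similar closed form behind \eqref{c2}?

Beukers' results \cite{Be24} suggest that, for $m=3$, a finer deformation of $z^k$ should give \eqref{q1} modulo cubes.
One would have to remove the terms $h^2X^3$ from the series $V$ in Lemma~\ref{lem:local}.
It would also be natural to extend Theorem~\ref{main-1} to the multivariate series of \cite{Pi26} and to the constant-term series of \cite{BV23}.

\subsection{The $q$-unit root}

For $m=2,3$, the series $F(1,t)=f(z(t))$ is a modular form or a root of one.
So $F(q,t)$ is a $q$-deformation of it with Laurent polynomial coefficients, singled out among deformations of the shape \eqref{Zk} by supercongruences alone.
The $q$-unit roots $\omega_n(q,t)=F(q,t)/F(q^n,t^n)$ satisfy
$$
\omega_{nn'}(q,t)=\omega_n(q,t)\,\omega_{n'}(q^n,t^n),
$$
and at a primitive $n$-th root of unity $\omega_n$ equals the finite sum $F_n$.
We do not know whether $F(q,t)$ has a modular transformation law.
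The terms of $L_N$ are elliptic functions, which suggests looking for one among Jacobi forms.

\end{document}
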